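\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{ObraztsovTh}{Obraztsov's Theorem}
\newtheorem*{OlshanskiiTh}{Olshanskii's Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\gp#1{\left\langle#1\right\rangle}
\def\Z{\mathbb Z}

\begin{document}
\title{On non-topologizable groups and elements of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klyachko, Olshanskii, and Osin constructed four infinite hereditarily
non-topologizable groups: finitely generated ones of bounded and of unbounded
exponent, a countable one that is not finitely generated, and an uncountable
one. We give a simpler proof of their theorem, based on the fact that the
$(3,3,3)$ triangle group is metabelian. Three of the four examples follow from
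the statement of Obraztsov's embedding theorem alone, without van Kampen
diagrams. The example of unbounded exponent still needs one theorem about
diagrams from Olshanskii's book.
\end{abstract}

\section{Introduction}

All group topologies in this paper are Hausdorff. A topological group $X$ is
\emph{$c$-compact} if, whatever the topological group $Y$, closed subgroups of
$X\times Y$ project onto closed subgroups of $Y$. Dikranjan and Uspenskij
\cite{DU} asked whether such a group has to be compact. They also asked whether
a discrete $c$-compact group has to be finite, or at least finitely generated,
of finite exponent, or countable.

In the discrete case these questions are tied to an older problem of Markov
\cite{Mar}. A group is \emph{non-topologizable} if its only group topology is
the discrete one. Markov asked for an infinite group with this property, and
the first examples are due to Shelah \cite{She} and, in the countable case, to
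Olshanskii \cite{Ols80}. Following Luk\'acs \cite{Luk}, one calls a group
\emph{hereditarily non-topologizable} if all quotients of all its subgroups are
non-topologizable. Such a group, taken with the discrete topology, is
$c$-compact \cite[Corollary 5.4]{DU}. Thus the following theorem of Klyachko,
Olshanskii, and Osin \cite[Theorems 1.2 and 2.5]{KOO} gives a negative answer
to each of the questions above.

\begin{thm}\label{main}
There are infinite simple torsion groups $G$, $H$, $I$, $J$ that are
hereditarily non-topologizable (hence $c$-compact as discrete groups) and have
the following properties.
\begin{enumerate}
\item[\rm(a)] $G$ is $2$-generated and has bounded exponent, and its proper
subgroups are finite cyclic.
\item[\rm(b)] $H$ is $2$-generated and has unbounded exponent, and its proper
subgroups are finite cyclic.
\item[\rm(c)] $I$ is countable, has bounded exponent, and is not finitely
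generated.
\item[\rm(d)] $J$ is uncountable and has bounded exponent.
\end{enumerate}
\end{thm}

Some deep input is unavoidable here, since (a) contains a negative solution of
the bounded Burnside problem. In \cite{KOO} the groups come from an embedding
theorem of Obraztsov \cite{Ob89}, which describes their subgroups. To show that
they are non-topologizable, the authors go inside the proof of that theorem.
They follow a conjugating path through the reduction of a graded diagram
\cite[Lemma 2.2]{KOO}, and all four examples depend on this step. For $G$ and
$H$ they then build an equation with a single non-solution
\cite[Theorem 2.3]{KOO}. We know of no other proof; recent applications such as
\cite{YZ} quote this one.

We start from the same embedding theorem, but use a different reason for
discreteness. Let $a$ have order $3$ and let $x$ be close to $1$. Then $ax$ and
$a^{-1}x$ are close to elements of order $3$. In suitable groups this forces
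them to have order $3$, and then $\gp{a,x}$ is metabelian. The description of
subgroups now leaves only $x=1$. This proves (a), (c), and (d) in Section~2,
with no reference to how Obraztsov's groups are constructed.

For (b) the gain is smaller: we have not been able to avoid diagrams
altogether. In Section~3 we check one hypothesis of the same criterion by means
of the theorem from \cite{book} on which \cite[Lemma 2.2]{KOO} also rests. The
check is shorter than in \cite{KOO}, because only the boundary labels of the
diagram matter. No result of \cite{KOO} is used in our proof.

The computation in Lemma~\ref{triangle} is classical. It goes back to
Burnside's treatment of groups of exponent $3$ \cite{Bur}, and Feit and
Thompson \cite{FT} used the same triangle group to study self-centralizing
subgroups of order $3$. The transfinite chain in Section~2 is the one from
\cite{KOO}, where a first term of order $3$ is one of the permitted choices.
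Chains of this kind are standard in the construction of uncountable Artinian
groups \cite{Ob89,COV}. What appears to be new is the use of the triangle group
to isolate the identity.

\section{Hereditarily non-topologizable groups}

We write $x^y$ for $y^{-1}xy$ and $\Z_m$ for the cyclic group of order $m$.

\begin{lem}\label{triangle}
If elements $a,x$ of a group satisfy $a^3=(ax)^3=(a^{-1}x)^3=1$, then
$\gp{a,x}$ is metabelian.
\end{lem}

\begin{proof}
Put $y=x^a$ and $z=x^{a^2}$. Since $a^3=1$, we have $(ax)^3=zyx$ and
$(a^{-1}x)^3=yzx$. Hence $zy=x^{-1}=yz$, so the subgroup $\gp{x,y,z}$ is
abelian. Conjugation by $a$ permutes $x,y,z$, so this subgroup is normal in
$\gp{a,x}$, with cyclic quotient.
\end{proof}

\begin{prop}\label{criterion}
Let $a$ be an element of order $3$ in a group $K$, and let $n$ be a positive
integer not divisible by $3$. Assume that the following conditions hold.
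\begin{enumerate}
\item[\rm(i)] If $x\in K\setminus\gp a$, then $\gp{a,x}$ is not metabelian.
\item[\rm(ii)] If $u\in K$ satisfies $u^n\ne1$ and $(au)^n\ne1$, then
$u^3=(au)^3=1$.
\end{enumerate}
Then $K$ is non-topologizable.
\end{prop}

\begin{proof}
The set
$$
U=\{x\in K\mid (ax)^n\ne1 \text{ and } (a^{-1}x)^n\ne1\}
$$
is open in every group topology on $K$. It contains $1$, and it contains
neither $a$ nor $a^{-1}$. Let $x\in U$. Applying (ii) to $u=ax$, for which
$au=a^{-1}x$, we get $(ax)^3=(a^{-1}x)^3=1$. By Lemma~\ref{triangle} and (i),
$x\in\gp a$. Thus $U=\{1\}$, and the topology is discrete.
\end{proof}

The only external result needed in this section is the following.

\begin{ObraztsovTh}
{\rm (\cite{Ob89}; \cite[Theorem 35.1]{book}.)}
Let $n$ be odd and larger than a certain absolute constant. Let
$G_0,G_1,\dots$ be a finite or countable family of at least two groups, each
nontrivial, at most countable, and without involutions. Then the $G_i$ are
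proper subgroups of a countable infinite simple group $O=O(G_0,G_1,\dots)$ with
the following properties.
\begin{enumerate}
\item[\rm(O1)] A proper subgroup of $O$ is conjugate into one of the $G_i$ or
is cyclic of order dividing $n$.
\item[\rm(O2)] If $1\ne x\in G_i$ and $y\in O\setminus G_i$, then
$\gp{x,y}=O$.
\end{enumerate}
\end{ObraztsovTh}

For the rest of the paper, fix such an $n$ not divisible by $3$. Since $O$ is
not cyclic, (O1) applies to its cyclic subgroups and gives:
\begin{equation}\label{elements}
\text{if $g\in O$ and $g^n\ne1$, then $g$ is conjugate into one of the $G_i$.}
\end{equation}

Let $\omega_1$ be the first uncountable ordinal. Define a strictly increasing
chain of groups $K_\alpha$, $\alpha\le\omega_1$, by
$$
K_0=\gp a\cong\Z_3,\qquad
K_{\alpha+1}=O(K_\alpha,\Z_n),\qquad
K_\lambda=\bigcup_{\alpha<\lambda}K_\alpha
\quad\text{for limit $\lambda$.}
$$
By induction and (\ref{elements}),
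\begin{equation}\label{orders}
\text{every $g\in K_\alpha$ satisfies $g^3=1$ or $g^n=1$.}
\end{equation}
In particular, $K_\alpha$ has no involutions. It is also at most countable for
$\alpha<\omega_1$, so Obraztsov's Theorem does apply at each step. For
$\alpha\ge1$ the group $K_\alpha$ is infinite and simple, because the union of
a chain of simple groups is simple.

\begin{lem}\label{subgroups}
\begin{enumerate}
\item[\rm(a)] If $1\ne x\in K_\beta$ and $y\in K_{\omega_1}\setminus K_\beta$,
then $\gp{x,y}=K_\gamma$ for some $\gamma>\beta$.
\item[\rm(b)] Every infinite subgroup of $K_{\omega_1}$ is conjugate to
$K_\alpha$ for some $1\le\alpha\le\omega_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The least $\gamma$ with $y\in K_\gamma$ is not a limit ordinal, so
$\gamma=\delta+1$ with $\delta\ge\beta$. Then $x\in K_\delta$ and
$y\in K_{\delta+1}\setminus K_\delta$, and (O2) applies.

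(b) Let $P$ be an infinite subgroup, and let $\alpha$ be the least ordinal such
that $K_\alpha$ contains a conjugate of $P$. Then $\alpha\ge1$, and we may
assume that $P\le K_\alpha$. If $\alpha=\delta+1$, then $P$ is neither finite
nor conjugate into $K_\delta$, so $P=K_\alpha$ by (O1). If $\alpha$ is a limit
ordinal, fix $1\ne x\in P$. For every $\beta<\alpha$ with $x\in K_\beta$, the
minimality of $\alpha$ provides $y\in P\setminus K_\beta$, and (a) gives
$K_\beta\le\gp{x,y}\le P$. These groups $K_\beta$ exhaust $K_\alpha$, so again
$P=K_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a), (c), (d)]
Each $K_\alpha$ satisfies the hypotheses of Proposition~\ref{criterion}.
Indeed, if $x\notin\gp a$, then $\gp{a,x}$ is infinite and simple by
Lemma~\ref{subgroups}(a) with $\beta=0$, which gives (i). Condition (ii)
follows from (\ref{orders}). So each $K_\alpha$ is non-topologizable.

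By Lemma~\ref{subgroups}(b) and simplicity, a quotient of a subgroup of
$K_{\omega_1}$ is either finite or isomorphic to some $K_\alpha$. Hence all
the $K_\alpha$ are hereditarily non-topologizable. By (\ref{orders}) they have
exponent dividing $3n$. Put
$$
G=K_1,\qquad I=K_\omega,\qquad J=K_{\omega_1}.
$$
The group $G=O(\Z_3,\Z_n)$ is $2$-generated by (O2), and its proper subgroups
are finite cyclic by (O1). The countable group $I$ is the union of a strictly
increasing sequence of subgroups, so it is not finitely generated. Finally, $J$
is uncountable, being the union of a strictly increasing chain of
length~$\omega_1$.
\end{proof}

\begin{rem}
Let $T$ be any Tarski Monster (an infinite simple group whose proper subgroups
are finite cyclic) of finite exponent. Suppose that $T$ has an element of order
$3$ but none of order $3k$ with $k>1$. Then Proposition~\ref{criterion}
applies, with the $3'$-part of the exponent in place of $n$. So $T$ is
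non-topologizable, no matter how it was constructed. Some assumption on the
orders is necessary, since topologizable Tarski Monsters of finite exponent
exist \cite[Theorem 1.4]{KOO}.
\end{rem}

\section{Unbounded exponent}

Let $G_i=\Z_{2i+3}$ for $i\ge0$, let $a$ generate $G_0$, and put
$$
H=O(G_0,G_1,G_2,\dots).
$$
Statement (\ref{orders}) fails in $H$, so condition (ii) of
Proposition~\ref{criterion} needs another justification.

Here we take for $H$ the particular group constructed in the proof of
\cite[Theorem 35.1]{book}. It is given by a presentation over the free product
$F=G_0*G_1*\cdots$ that satisfies condition R of \cite{book}. The
\emph{letters} of this presentation are the nontrivial elements of the factors.
The cells of a diagram over it either correspond to the relators added to $F$
or have \emph{rank $0$}, in which case their labels are trivial in $F$. We need
the following two facts about these diagrams, and nothing else about condition
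R or about reducedness. Both are quoted in the form used in \cite{KOO}.

\begin{OlshanskiiTh}
{\rm (\cite[Section 13 and Theorem 22.2]{book}; for the passage to free
products, \cite[Lemmas 33.3--34.2]{book}.)}
Let $\Delta$ be a diagram on a sphere with three holes over a presentation as
above, with each boundary component labeled by a single letter.
\begin{enumerate}
\item[\rm(D1)] There is a reduced diagram on the same surface with the same
boundary labels.
\item[\rm(D2)] If $\Delta$ is reduced, then all its cells have rank $0$.
\end{enumerate}
\end{OlshanskiiTh}

The gluing in the next proof is borrowed from \cite[Lemma 2.2]{KOO}.

\begin{lem}\label{letters}
If letters $g_1,g_2,g_3$ satisfy $g_1g_2^yg_3^z=1$ for some $y,z\in H$, then
they belong to the same factor $G_i$.
\end{lem}

\begin{proof}
Represent $y,z$ by words $Y,Z$, and take a disk diagram with boundary label
$g_1Y^{-1}g_2YZ^{-1}g_3Z$. Glue together the two arcs labeled $Y^{\pm1}$, and
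likewise the two arcs labeled $Z^{\pm1}$. This gives a diagram on a sphere with
three holes whose boundary labels are $g_1,g_2,g_3$. By (D1) and (D2), we may
assume that all its cells have rank $0$.

Now add up the labels of the cells in the abelianization $\bigoplus_i G_i$ of
$F$. Each cell contributes $0$ and the inner edges cancel, so $g_1+g_2+g_3=0$.
If the three letters were not in one summand, some summand would contain
exactly one of them, and the sum would be nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b)]
The group $H$ is infinite and simple, and it has unbounded exponent because it
contains every $G_i$. By (O1) its proper subgroups are finite cyclic. Thus $H$
is a torsion group, and every quotient of a subgroup of $H$ is finite or
isomorphic to $H$. It remains to see that $H$ is $2$-generated and satisfies
the hypotheses of Proposition~\ref{criterion}.

By (O2), $\gp{a,x}=H$ for all $x\notin\gp a$. This gives both $2$-generation
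and (i). To check (ii), let $u^n\ne1$ and $(au)^n\ne1$. By (\ref{elements}),
$u$ and $(au)^{-1}$ are conjugate to letters. Since
$a\cdot u\cdot(au)^{-1}=1$, Lemma~\ref{letters} shows that these letters lie in
the same factor as $a$, namely $G_0\cong\Z_3$. Hence $u^3=(au)^3=1$.
\end{proof}

\end{document}
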